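\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand*\thepart{\Roman{part}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\igen}[1]{\langle #1\rangle^{*}}

\begin{document}

\title{The L\"uroth problem for difference fields}
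\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{The origins of the problem}

In 1876, L\"uroth \cite{luroth} showed that every field $M$ with
$$
k\subsetneq M\subseteq k(x)
$$
has the form $k(z)$. Gordan \cite{gordan} and Igusa \cite{igusa} reached the
same conclusion for all subfields of transcendence degree one in
$k(x_1,\ldots,x_n)$. In geometric terms, a unirational curve is rational.
The task of describing the subfields of a field of rational functions has since
been known as the \emph{L\"uroth problem}.

\subsection{Fields with a derivation}

The theorem survives in differential algebra. Ritt \cite{ritt} and Kolchin
\cite{kolchin} proved that, in characteristic zero, every differential field
between $K$ and the field of rational differential functions in one
indeterminate is generated by a single element. Their theorem has been made
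effective \cite{djs}, it underlies the theory of unirational differential
curves \cite{fu-li}, and Li and Wei \cite{li-wei} have determined when it holds
for several derivations.

\subsection{Fields with an endomorphism}

A \emph{difference field} is a field $K$ with an endomorphism $\sigma$. It is
\emph{inversive} if $\sigma$ is surjective. For a tuple $a$ in a difference
field extension of $K$, we write $a_i=\sigma^i(a)$ and
$$
K\gen{a}=K(a_0,a_1,\ldots).
$$
If $K$ and the extension are inversive, we also write
$$
K\igen{a}=K(a_i:i\in\Z).
$$
An extension generated in this way by one element is called \emph{simple}.
Let $y=(y^{(1)},\ldots,y^{(n)})$ be a tuple of difference indeterminates, so
that all the $y^{(j)}_i$ are algebraically independent over $K$.

It has long been known (see \cite{cohn}) that the literal analogue of
L\"uroth's theorem is false here. Already for $n=1$, the subfield
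$$
K\gen{y_0^2,\;y_0y_1}\subseteq K\gen{y}
$$
is not simple. This leaves the \emph{difference L\"uroth problem}: to describe
the intermediate difference fields of transformal transcendence degree one, and
to decide which of them are simple. When $n=1$, these are all the intermediate
difference fields other than $K$. To our knowledge, no such description has been
available, even over the complex numbers with $\sigma$ acting trivially on them.

\subsection{In search of a difference L\"uroth theorem}

We solve this problem in characteristic zero. The answer is governed by the
following principle.
\begin{quote}
Every failure of L\"uroth's theorem in difference algebra comes from a finite
group of M\"obius transformations, acting on all transforms of one function
subject to shift-invariant constraints.
\end{quote}

{\bf Relatively closed subfields.} The first consequence of the principle is
that the classical statement holds once algebraic extensions are excluded.

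\begin{thmA}
Let $K$ be a difference field of characteristic zero, and let
$K\subseteq M\subseteq K\gen{y}$ be a difference field of transformal
transcendence degree one over $K$. If $M$ is algebraically closed in $K\gen{y}$,
then $M=K\gen{z}$ for some $z$.
\end{thmA}

{\bf Group shifts.} Let $K$ be inversive and let $z\in K\igen{y}\setminus K$.
Given a finite subgroup
$$
\Gamma\leq\operatorname{Aut}(K(z)/K)\simeq\PGL_2(K),
$$
the profinite group $\Gamma^\Z$ acts on the field $K\igen{z}$ over $K$ by
$$
\gamma\cdot z_i=\sigma^i(\gamma_i(z)).
$$
A \emph{group shift} is a closed subgroup $S\leq\Gamma^\Z$ which the shift maps
onto itself. We call the triple $(z,\Gamma,S)$ \emph{reduced} if $S$ projects
onto each coordinate and no nontrivial element of $S$ is supported on a single
coordinate.

\begin{thmB}
Let $K$ be an inversive difference field of characteristic zero, and let
$K\subseteq M\subseteq K\igen{y}$ be an inversive difference field of
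transformal transcendence degree one over $K$.
\begin{enumerate}
\item There exist $z\in K\igen{y}$ and $f\in K(z)\setminus K$ such that
$$
K\igen{f}\subseteq M\subseteq K\igen{z}.
$$
\item If $K$ is algebraically closed, there is a reduced triple
$(z,\Gamma,S)$ such that
$$
M=\left(K\igen{z}\right)^S.
$$
The field $K(z)$ is unique up to a power of $\sigma$, and together with $M$ it
determines $\Gamma$ and $S$. The field $M$ is simple if and only if $\Gamma$ is
trivial.
\end{enumerate}
\end{thmB}

Conversely, every reduced triple gives such a field $M$, so the classification
is complete. The classical counterexample corresponds to $\Gamma=\{\pm1\}$ and
the group of constant sequences. The groups $\Gamma$ and $S$ turn out to be
invariants of the abstract difference field $M$, and $S$ can be infinite.

{\bf Irreducibility of prolongations.} The main step is the following
irreducibility theorem (\ref{closed}). If a rational difference function $z$ has
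geometrically irreducible generic fibre, then so does the map
$$
(z,\sigma z,\ldots,\sigma^mz)
$$
for every $m$. For an arbitrary family of functions this is false: both
$y_0^2y_1$ and $y_1y_2^2$ have geometrically irreducible generic fibre, but their
product is a square. The proof compares the ramification of a covering of the
$z$-line with that of its shifts, and so it depends on the functions being
transforms of one another.

\subsection{Organisation of the material}

The first part collects the facts on fields and coverings that we need, all of
which are standard. In the second part, Section~\ref{s:param} produces the
function $f$ by linearisation, Section~\ref{s:noncomp} proves the irreducibility
theorem, and Section~\ref{s:inter} deduces Theorems~A and~B. Examples are given in
Section~\ref{s:ex}, and Section~\ref{s:lit} records the origin of the techniques
that we borrow.

\subsection{Scope}

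The assumption on the characteristic cannot be dropped: both theorems fail in
every positive characteristic (\ref{char-p}), and we offer no substitute there.
For an intermediate field of $K\gen{y}$ which is not relatively algebraically
closed, Theorem~B describes its inversive closure.

\part{Fields and coverings}

\section{Field theory essentials}

All fields in this section have characteristic zero.

\subsection{Regular extensions}\label{regular}

If $F$ is algebraically closed in $L$, then $L/F$ is regular, and regularity is
preserved by linearly disjoint base change (\cite[Chapter~2]{fried-jarden}).

Let $k$ be algebraically closed, let $(t_i)$ be algebraically independent over
$k$, and let $C_i/k(t_i)$ be Galois extensions inside a common field. The $C_i$
are then linearly disjoint over $k$. Hence their compositum is Galois over the
field generated by all the $t_i$, with group
$$
\prod_i\Gal(C_i/k(t_i)).
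$$

\begin{theorem}[L\"uroth, Gordan, Igusa; \cite{igusa}]\label{igusa}
A subfield of $k(x_1,\ldots,x_m)$ which contains $k$ and has transcendence degree
one over it is of the form $k(z)$.
\end{theorem}

\subsection{Ramification}\label{ram}

Let $x$ be a set of indeterminates, and let $\pi\in k[x]$ be irreducible. A finite
extension of $k(x)$ is \emph{unramified at $\pi$} if every extension to it of the
$\pi$-adic valuation $v_\pi$ has ramification index one. This holds for all but
finitely many $\pi$, up to scalars. We use the following facts.
\begin{enumerate}
\item[(R1)] Subextensions and composita of extensions unramified at $\pi$ are
unramified at $\pi$.
\item[(R2)] If $v_\pi$ is trivial on a subfield $F$ and $N/F$ is finite, then
$Nk(x)$ is unramified at $\pi$. This applies to $F=k(x')$, for $x'\subseteq x$,
whenever $\pi$ involves a variable outside $x'$.
\item[(R3)] If $x'\subseteq x$ and $\pi\in k[x']$, then a finite extension $N$ of
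$k(x')$ is unramified at $\pi$ if and only if $Nk(x)$ is.
\item[(R4)] If $k$ is algebraically closed and $C/k(t)$ is finite Galois, then every
nontrivial valuation of $C$ which is trivial on $k$ has a cyclic decomposition
group.
\end{enumerate}

\begin{lemma}\label{covers}
Let $N$ be a finite extension of $k(x_1,\ldots,x_m)$.
\begin{enumerate}
\item If $N$ is Galois and unramified at every irreducible polynomial, then
$N=N_0(x_1,\ldots,x_m)$ for a Galois extension $N_0/k$ with the same group.
\item If $k$ is algebraically closed and $N$ is unramified at every irreducible
polynomial involving at least two variables, then $N$ is contained in the
compositum of the algebraic closures of the fields $k(x_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By purity of the branch locus (\cite[X.3.1]{sga1}), $N$ is the function field of a
finite \'etale covering of $\bbA^m_k$ in case (1), and of a product
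$U_1\times\cdots\times U_m$ of nonempty open subsets of $\bbA^1_k$ in case (2).
Over an algebraically closed field of characteristic zero, the fundamental group
of a product of smooth curves is the product of their fundamental groups
(\cite[XIII.4.6]{sga1}), and the affine line is simply connected. Both claims follow.
\end{proof}

\subsection{Subgroups of products}

The next statement is a familiar form of Goursat's lemma. We count the cyclic
groups of prime order among the simple groups.

\begin{lemma}\label{goursat}
Let $I$ be a finite set with $|I|\geq2$. Let $H$ be a proper closed subgroup of a
product $\prod_{i\in I}G_i$ of profinite groups, and suppose that $H$ projects onto
the product over every proper subset of $I$. Then there are a finite simple group
$\Sigma$ and continuous surjections
$$
\chi_i:G_i\to\Sigma,\qquad i\in I,
$$
such that, for every $i$, any $g\in H$ with $\chi_j(g_j)=1$ for all $j\neq i$ also
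satisfies $\chi_i(g_i)=1$.
\end{lemma}
\begin{proof}
If $|I|=2$, then $H$ is the preimage of the graph of an isomorphism between
nontrivial quotients of the two factors. We take for $\Sigma$ a finite simple
quotient of these.

Suppose $|I|\geq3$, let $i,j,l\in I$ be distinct, and let $g,g'\in G_i$. There is an
element of $H$ supported on $\{i,j\}$ with $i$-th coordinate $g$, and one supported
on $\{i,l\}$ with $i$-th coordinate $g'$. Their commutator is $[g,g']\in G_i$. Thus
$H$ contains the closed commutator subgroup of the product, so it lies in the
kernel of a nonzero continuous homomorphism $\sum_i\chi_i$ to some $\Z/p\Z$. No
$\chi_i$ vanishes, because $H$ projects onto the product over $I\setminus\{i\}$.
\end{proof}

\part{Subfields of difference fields}

\section{Rational difference functions}\label{s:param}

From now on, unless stated otherwise, $K$ is an inversive difference field of
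characteristic zero and
$$
L=K\igen{y}.
$$

\subsection{Windows}

We say that the variables $y_i^{(1)},\ldots,y_i^{(n)}$ lie at the \emph{site} $i$.
For $I\subseteq\Z$, the field
$$
L_I=K(y_i:i\in I)
$$
is algebraically closed in $L$. An element $w\in L$ \emph{involves} the site $i$ if
$w\notin L_{\Z\setminus\{i\}}$. The \emph{window} of $w\in L\setminus K$ is the
smallest interval containing the sites that it involves. Applying $\sigma$ moves
the window one step to the right.

\begin{lemma}\label{windows}
Let $K$ have any characteristic, and let $w\in L$ have window $[0,h]$.
\begin{enumerate}
\item For every $c\in\Z$, the family $(w_i)_{i\in\Z}$ is algebraically independent
over $L_{[c+1,c+h]}$.
\item We have $K\igen{w}\cap L_{[0,\infty)}=K\gen{w}$.
\item If $n=1$, then $L$ has transcendence degree $h$ over $K\igen{w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin the $w_i$ to $L_{[c+1,c+h]}$ in the order $w_{c+1},w_{c+2},\ldots,w_{b}$,
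followed by $w_c,w_{c-1},\ldots,w_a$. Each of them involves a site that has not
occurred before, which proves (1).

For (2), write a nonconstant $u$ in the left hand side as a rational function of
the $w_i$, and let $a$ be the least index that occurs. Then $w_a$ is algebraic over
$K(u,w_{a+1},w_{a+2},\ldots)$. If $a<0$, this field is contained in
$L_{(a,\infty)}$, whereas $w_a$ involves the site $a$. Hence $a\geq0$.

For (3), the variables $y_1,\ldots,y_h$ are algebraically independent over
$K\igen{w}$ by (1). The elements $w_1,w_2,\ldots$ show in turn that
$y_{h+1},y_{h+2},\ldots$ are algebraic over $K\igen{w}(y_1,\ldots,y_h)$, and
$w_0,w_{-1},\ldots$ do the same for $y_0,y_{-1},\ldots$.
\end{proof}

\subsection{Differentials}\label{differentials}

For an inversive difference field $M$ with $K\subseteq M\subseteq L$, the space
$$
\Omega_M=\Omega_{M/K},\qquad \sigma(a\,db)=\sigma(a)\,d\sigma(b),
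$$
is a left module over the skew Laurent polynomial ring
$$
D_M=M[\sigma,\sigma^{-1}].
$$
This ring is a left and right principal ideal domain, so its finitely generated
torsion-free modules are free (\cite[Chapter~3]{jacobson}). Its units are the
monomials $\lambda\sigma^k$ with $\lambda\in M^\times$.

The module $\Omega_L$ is free over $D_L$ on $dy^{(1)},\ldots,dy^{(n)}$. As the
characteristic is zero, the map
$$
L\otimes_M\Omega_M\to\Omega_L
$$
is injective, and a family in $M$ is algebraically independent over $K$ exactly
when its differentials are linearly independent.

\begin{definition}
A \emph{parameter} of $M$ is an element $f\in M$ such that $(f_i)_{i\in\Z}$ is a
transcendence basis of the field $M$ over $K$. Equivalently, $df$ is a basis of the
$D_M$-module $\Omega_M$.
\end{definition}

This is much stronger than being a transformal transcendence basis, since it asks
that $M$ be algebraic over $K\igen{f}$.

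\begin{proposition}\label{parameter}
Let $K\subseteq M\subseteq L$ be inversive, of transformal transcendence degree one
over $K$. Then $M$ has a parameter. If $f$ and $f'$ are parameters, then $f'$ is
algebraically dependent on $f_k$ over $K$ for some $k\in\Z$.
\end{proposition}
\begin{proof}
Since $D_L$ is noetherian, the submodule $L\otimes_M\Omega_M$ of $\Omega_L$ is
generated by finitely many differentials of elements of $M$. These also generate
$\Omega_M$ over $D_M$. The module $\Omega_M$ is torsion-free, as it is contained in
$\Omega_L$, so it is free. It is nonzero, and no two of our generators are linearly
independent over $D_M$, because any two elements of $M$ are transformally dependent
over $K$. Hence $\Omega_M$ has rank one, and there is a form $\eta$ such that the
forms
$$
\eta_i=\sigma^i\eta,\qquad i\in\Z,
$$
are an $M$-basis of $\Omega_M$.

Expand $\eta$ in the basis $(dy_i^{(j)})$ of $\Omega_L$. After a shift, we may assume
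that the least and greatest sites with a nonzero coefficient are $0$ and $h$. Let
$x=(x_1,\ldots,x_r)$ be the variables at the sites $0,\ldots,h$, and let
$V\subseteq\Omega_L$ be the $L$-span of $dx_1,\ldots,dx_r$. A combination
$\sum_{i=a}^b\lambda_i\eta_i$ with $\lambda_a\lambda_b\neq0$ has nonzero coefficients
at the sites $a$ and $b+h$. Therefore
\begin{equation}\label{line}
(L\otimes_M\Omega_M)\cap V=L\eta.
\end{equation}
It follows that the $dx_l$ span a space of dimension $r-1$ in $\Omega_{L/M}$, so
$M(x)$ has transcendence degree $r-1$ over $M$. The ideal of relations of $x$ over
$M$ is thus generated by one polynomial
$$
A=\sum_\alpha m_\alpha X^\alpha\in M[X_1,\ldots,X_r],
$$
which we normalise so that $m_\beta=1$ for some $\beta$.

Differentiating $A(x)=0$ and using \eqref{line}, we obtain
$$
\sum_\alpha x^\alpha\,dm_\alpha=-\sum_l\frac{\partial A}{\partial X_l}(x)\,dx_l\in L\eta.
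$$
Write $dm_\alpha=\sum_im_{\alpha,i}\eta_i$ with $m_{\alpha,i}\in M$. For $i\neq0$, the
polynomial $\sum_\alpha m_{\alpha,i}X^\alpha$ vanishes at $x$, so it is a multiple of
$A$. Its degree is at most that of $A$, and its coefficient at $X^\beta$ is zero, so
it is the zero polynomial. We conclude that
$$
dm_\alpha\in M\eta\quad\text{for all }\alpha.
$$
Since $x$ is algebraically independent over $K$, some coefficient $f=m_\alpha$ lies
outside $K$. Then $df$ is a nonzero multiple of $\eta$, and $f$ is a parameter.

If $f'$ is another parameter, then $df'$ differs from $df$ by a unit of $D_M$. Thus
$df'=\lambda\,df_k$ for some $\lambda$ and $k$, which is the second claim.
\end{proof}

\section{Non-composite functions}\label{s:noncomp}

We call $z\in L\setminus K$ \emph{non-composite} if $K(z)$ is algebraically closed in
$L$. This section is devoted to the following statement.

\begin{theorem}\label{closed}
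If $z$ is non-composite, then $K\igen{z}$ is algebraically closed in $L$.
\end{theorem}

\subsection{Reduction and notation}\label{notation}

Extend $\sigma$ to an automorphism of an algebraic closure $\bar L$ of $L$, and let
$\bar K$ be the algebraic closure of $K$ in it. By \ref{regular}, $z$ remains
non-composite in $L\bar K=\bar K\igen{y}$, and we have
$L\cap\bar K\igen{z}=K\igen{z}$. Hence we may assume that $K$ is algebraically
closed. We may also assume that $z$ has window $[0,h]$.

Let $E_i\subseteq\bar L$ be the algebraic closure of $K(z_i)$, and let $E$ be the
compositum of all the $E_i$. By \ref{windows} and \ref{regular},
$$
\Gal(E/K\igen{z})=\prod_{i\in\Z}G_i,\qquad G_i=\Gal(E_i/K(z_i)).
$$
We show that the algebraic closure of $K\igen{z}$ in $L$ is contained in $E$, and then
that $E\cap L=K\igen{z}$.

\begin{lemma}\label{split}
Every $w\in L$ which is algebraic over $K\igen{z}$ belongs to $E$.
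\end{lemma}
\begin{proof}
Choose $a\leq b$ so that $w$ is algebraic over $F=K(z_a,\ldots,z_b)$. Then
$w\in L_{[a,b+h]}$. Let $\Delta\in K[z_a,\ldots,z_b]$ be an irreducible polynomial
which involves $z_c$ and $z_d$, where $c<d$. By \ref{covers}(2), it suffices to show
that $F(w)/F$ is unramified at $\Delta$.

Let $s$ be the tuple of variables at the sites $c+1,\ldots,c+h$, and put
$$
P=L_{[a,c+h]},\qquad Q=L_{[c+1,b+h]}.
$$
These are rational function fields over $K(s)$ in disjoint sets of variables, and
$PQ=L_{[a,b+h]}$. By \ref{windows}(1), we can find tuples $p$ and $q$ such that
$(p,z_a,\ldots,z_c)$ is a transcendence basis of $P$ over $K(s)$ and
$(q,z_{c+1},\ldots,z_b)$ is a transcendence basis of $Q$ over $K(s)$. Then
$$
F'=K(s,p,q,z_a,\ldots,z_b)
$$
is the rational function field in the displayed elements.

The field $P$ is finite over $K(s,p,z_a,\ldots,z_c)$ and $\Delta$ involves $z_d$, so
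$PF'/F'$ is unramified at $\Delta$ by (R2). The field $Q$ is finite over
$K(s,q,z_{c+1},\ldots,z_b)$ and $\Delta$ involves $z_c$, so the same holds for
$QF'/F'$. By (R1), the subextension $F'(w)$ of $PQ/F'$ is unramified at $\Delta$, and
we conclude by (R3).
\end{proof}

\subsection{Ramification sets}\label{ramsets}

Let $C\subseteq E_0$ be a finite Galois extension of $K(z)$. Since $z$ is
non-composite, the extensions $CL/L$ and $CL_{[0,h]}/L_{[0,h]}$ have the same Galois
group as $C/K(z)$. We write
$$
R(C)
$$
for the set of irreducible polynomials in the $y_i^{(j)}$, up to scalars, at which
$CL/L$ is ramified. By (R2) and (R3), this is a finite set of polynomials in the
variables at the sites $0,\ldots,h$, and it can be computed over $L_{[0,h]}$. By
\ref{covers}(1), it is nonempty unless $C=K(z)$.

The next lemma restricts the relative position of two such sets. It is the point
at which we use that both coverings come from the same curve.

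\begin{lemma}\label{nested}
Let $C,C'\subseteq E_0$ be Galois extensions of $K(z)$ whose groups are isomorphic to
the same finite simple group $\Sigma$. Let $\pi\in R(C)$ have window $[a,b]$. If no
member of $R(C')$ involves a site $\leq a$, then no member of $R(C')$ involves a site
$>b$.
\end{lemma}
\begin{proof}
Suppose that $\pi'\in R(C')$ involves a site $>b$, so that $b<h$. Write
$$
L'=L_{[0,h]},\qquad k=L_{[a+1,h]}.
$$
By \ref{covers}(1), applied to the variables at the sites $0,\ldots,a$ over the ground
field $k$, we have $C'L'=NL'$ for a Galois extension $N/k$ with group $\Sigma$. By
(R3), $N$ is ramified at $\pi'$.

We claim that the decomposition group of $\pi$ in $\Gal(C'L'/L')$ is all of $\Sigma$.
The residue field of $v_\pi$ on $L'$ is
$$
\kappa=\kappa_0(y_{b+1},\ldots,y_h),\qquad
\kappa_0=\operatorname{Frac}\left(K[y_0,\ldots,y_b]/(\pi)\right).
$$
As $\pi$ involves the site $a$, the valuation $v_\pi$ is trivial on $k$. Hence $\kappa$
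contains $k$, the field $\kappa_0$ contains $L_{[a+1,b]}$, and a place of $NL'$ above
$\pi$ embeds $N$ over $k$ into an algebraic closure of $\kappa$. Let $k_1$ be the
algebraic closure of $L_{[a+1,b]}$ in that field. By \ref{regular}, every element of
$\kappa$ which is algebraic over $k$ lies in
$$
B=k_1(y_{b+1},\ldots,y_h).
$$
The extension $B/k$ is Galois. Its finite subextensions are unramified at $\pi'$ by
(R2), because $\pi'$ involves a site $>b$. Thus $N\cap B$ is a Galois subextension of
$N/k$ different from $N$, and the simplicity of $\Sigma$ gives $N\cap B=k$. Therefore
$N\cap\kappa=k$, the residue degree of our place is $|\Sigma|$, and the claim follows.

Now choose a valuation $v$ of $CC'L'$ above $v_\pi$, and let
$$
D\leq\Gal(CC'L'/L')\simeq\Gal(CC'/K(z))\leq\Sigma\times\Sigma
$$
be its decomposition group. Since $CL'$ is ramified at $\pi$, (R2) shows that $v$ is
nontrivial on $K(z)$. The group $D$ is contained in the decomposition group of the
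restriction of $v$ to $CC'$, so it is cyclic by (R4). By the claim, $D$ projects onto
the second factor. Hence $\Sigma$ has prime order, and the projection of the cyclic
group $D$ to $\Gal(C'L'/L')$ is an isomorphism.

However, the inertia subgroup of $D$ is nontrivial because $\pi\in R(C)$, and it has
trivial image in $\Gal(C'L'/L')$ because $\pi\notin R(C')$. This is a contradiction.
\end{proof}

\begin{lemma}\label{surjective}
The restriction map $\Gal(\bar L/L)\to\prod_{i\in\Z}G_i$ is surjective.
\end{lemma}
\begin{proof}
The image is closed. If it is proper, there is a minimal finite set $I\subseteq\Z$
such that the image $H$ in $\prod_{i\in I}G_i$ is proper. Every $z_i$ is non-composite,
so $|I|\geq2$. Let $\chi_i:G_i\to\Sigma$ be given by \ref{goursat}, and let
$N_i\subseteq E_i$ be the fixed field of the kernel of $\chi_i$. The conclusion of
\ref{goursat} says that each $N_iL$ is contained in the compositum of the $N_jL$ with
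$j\in I\setminus\{i\}$.

The fields
$$
C_i=\sigma^{-i}(N_i)\subseteq E_0,\qquad i\in I,
$$
are Galois over $K(z)$ with group $\Sigma$, and $N_iL$ is ramified exactly at the
members of $\sigma^iR(C_i)$. By (R1), we obtain the following property.
\begin{quote}
If $\pi\in R(C_i)$, then $\sigma^{i-j}\pi\in R(C_j)$ for some $j\in I\setminus\{i\}$.
\end{quote}

The sets $R(C_i)$ are finite and nonempty. Let $a$ be the least site involved in a
member of any of them, and let $i\in I$ be least such that some $\pi\in R(C_i)$
involves $a$. Let $[a,b]$ be the window of $\pi$, and choose $j\neq i$ with
$\sigma^{i-j}\pi\in R(C_j)$. This polynomial has window
$$
[a+i-j,\;b+i-j].
$$
The minimality of $a$ forces $j<i$. The minimality of $i$ then shows that no member of
$R(C_j)$ involves a site $\leq a$. Since $b+i-j>b$, this contradicts \ref{nested},
applied to $C_i$ and $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
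By \ref{split}, the algebraic closure of $K\igen{z}$ in $L$ is $E\cap L$. By
\ref{surjective}, this field is fixed by $\Gal(E/K\igen{z})$, so it equals
$K\igen{z}$.
\end{proof}

\section{Intermediate difference fields}\label{s:inter}

\subsection{Proof of Theorem B(1)}\label{sandwich}

Let $f$ be a parameter of $M$, as provided by \ref{parameter}. The algebraic closure of
$K(f)$ in $L$ is contained in $L_I$, where $I$ is the window of $f$. By \ref{igusa}, it
has the form $K(z)$, and $z$ is non-composite. The field $M$ is algebraic over
$K\igen{f}$, so \ref{closed} yields
$$
K\igen{f}\subseteq M\subseteq K\igen{z}.
$$
Note that, if $M$ is algebraically closed in $L$, then $z\in M$ and $M=K\igen{z}$.
\qed

\subsection{Proof of Theorem A}

Suppose first that $K$ is inversive, so that $K\gen{y}=L_{[0,\infty)}$. The field
$$
M^*=\bigcup_{k\geq0}\sigma^{-k}(M)\subseteq L
$$
is inversive, has transformal transcendence degree one, and is algebraically closed in
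$L$. By \ref{sandwich}, $M^*=K\igen{z}$, where we may assume that $z$ has window
$[0,h]$. Then $z_i\in M$ for all large $i$, and $M\subseteq K\gen{z}$ by
\ref{windows}(2).

Let $a\geq0$ be least such that some $w\in M$, written as a rational function of the
$z_i$, involves $z_a$. For $i\geq a$, the element $\sigma^{i-a}(w)$ shows that $z_i$ is
algebraic over $M(z_{i+1},z_{i+2},\ldots)$. By descending induction, $z_i\in M$ for all
$i\geq a$, whence $M=K\gen{z_a}$.

Now let $K$ be arbitrary, with inversive closure $K^*$. The fields $K\gen{y}$ and $K^*$
are linearly disjoint over $K$, so $K\gen{y}$ and $MK^*$ are linearly disjoint over $M$.
By \ref{regular}, $MK^*$ is algebraically closed in $K^*\gen{y}$, and the first case gives
$$
MK^*=K^*\gen{z}.
$$
Let $x$ be the tuple of variables in the window of $z$, and write $z=P(x)/Q(x)$ with
coprime polynomials $P,Q$ over $K^*$. The transforms $z_1,z_2,\ldots$ are algebraically
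independent over $K^*(x)$, so the ideal of relations of $x$ over $MK^*$ is generated by
$$
P(X)-zQ(X).
$$
By linear disjointness, this ideal is defined over $M$. Thus the ratios of the nonzero
coefficients of its generator lie in $M$. They do not all lie in $K^*$, and any ratio $z'$
outside $K^*$ is a M\"obius transform of $z$ over $K^*$. Hence
$$
K\gen{z'}\subseteq M\subseteq K\gen{z'}K^*,
$$
and linear disjointness gives $M=K\gen{z'}$. \qed

\subsection{Reduced triples}\label{triples}

For the rest of this section, $K$ is inversive and algebraically closed. Let $z$ and
$\Gamma$ be as in the introduction, and write $K(z)^\Gamma=K(f)$ using \ref{igusa}. By
\ref{regular}, the action of $\Gamma^\Z$ identifies
$$
\Gamma^\Z=\Gal(K\igen{z}/K\igen{f}).
$$
The $(i+1)$-th coordinate of $\sigma\gamma\sigma^{-1}$ is $\gamma_i$, so conjugation by
$\sigma$ is the shift. Galois theory therefore gives a bijection between the group shifts
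$S\leq\Gamma^\Z$ and the inversive difference fields lying between $K\igen{f}$ and
$K\igen{z}$. All these fields have $f$ as a parameter.

\begin{proposition}\label{existence}
Every inversive $K\subseteq M\subseteq L$ of transformal transcendence degree one is the
fixed field of a reduced triple.
\end{proposition}
\begin{proof}
By \ref{sandwich}, there is $w\in L\setminus K$ such that $M\subseteq K\igen{w}$ and
$M\cap K(w)\neq K$. By \ref{igusa}, we can write
$$
M\cap K(w)=K(f).
$$
Extend $\sigma$ to $\bar L$, let $T$ be the Galois closure of $K(w)/K(f)$, and put
$$
T_i=\sigma^i(T),\qquad G_i=\Gal(T_i/K(f_i)),\qquad H_i=\Gal(T_i/K(w_i)).
$$
The compositum of the $T_i$ is Galois over $K\igen{f}$ with group $\prod_iG_i$, and $M$ is
the fixed field of a closed subgroup $\tilde S$ containing $\prod_iH_i$.

The projection of $\tilde S$ to $G_i$ has fixed field
$M\cap T_i=M\cap K(w_i)=K(f_i)$, so it is all of $G_i$. It follows that the subgroup
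$$
\tilde S\cap G_i
$$
of elements supported at $i$ is normal in $G_i$. This subgroup contains $H_i$, so its fixed
field in $T_i$ is contained in $K(w_i)$ and is Galois over $K(f_i)$. For $i=0$, write this
fixed field as $K(z)$. Conjugation by $\sigma$ preserves $\tilde S$, so the fixed field at
$i$ is $K(z_i)$.

Being closed, $\tilde S$ contains $\prod_i(\tilde S\cap G_i)$, whence
$M\subseteq K\igen{z}$. Let $\Gamma=\Gal(K(z)/K(f))$, and let $S$ be the image of
$\tilde S$ in $\Gamma^\Z$. By \ref{triples}, $S$ is a group shift with fixed field $M$. It
projects onto each coordinate, and it has no nontrivial element supported on one
coordinate, because we have factored out exactly the groups $\tilde S\cap G_i$.
\end{proof}

\begin{proposition}\label{uniqueness}
Let $(z,\Gamma,S)$ and $(z',\Gamma',S')$ be reduced triples, possibly in different fields of
rational difference functions over $K$, with fixed fields $M$ and $M'$. Let
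$\theta:M\to M'$ be an isomorphism of difference fields over $K$, and let $\bar\theta$ be any
extension of $\theta$ to an isomorphism of algebraic closures. Then there is $k\in\Z$ such
that
$$
\bar\theta(K(z_i))=K(z'_{i+k})\quad\text{for all }i\in\Z.
$$
\end{proposition}
\begin{proof}
Write $K(z)^\Gamma=K(f)$ and $K(z')^{\Gamma'}=K(f')$. Since $S$ projects onto the $i$-th
coordinate, the algebraic closure of $K(f_i)$ in $M$ is $M\cap K(z_i)=K(f_i)$, and likewise
for $f'$.

Identify the two algebraic closures, as fields, by means of $\bar\theta$. Both $f$ and $f'$
are parameters of $M$. By \ref{parameter}, after replacing $z'$ by a transform, we have
$K(f_i)=K(f'_i)$ for all $i$. The field
$$
C_i=K(z_i,z'_i)
$$
is Galois over $K(f_i)$, say with group $G_i$. Let $\tilde S\leq\prod_iG_i$ be the subgroup
fixing $M$. It is the full preimage of $S$, and $S$ has no nontrivial element supported on one
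coordinate, so
$$
\tilde S\cap G_i=\Gal(C_i/K(z_i)).
$$
By symmetry, this group is also $\Gal(C_i/K(z'_i))$. Hence $K(z_i)=K(z'_i)$.
\end{proof}

\subsection{Proof of Theorem B(2)}

Existence is \ref{existence}. Taking $\theta$ and $\bar\theta$ to be the identity in
\ref{uniqueness}, we see that $K(z)$ is unique up to a power of $\sigma$. It determines
$$
\Gamma=\Gal\left(K(z)/(M\cap K(z))\right)\quad\text{and}\quad S=\Gal(K\igen{z}/M).
$$
If $\Gamma$ is trivial, then $M=K\igen{z}$. Conversely, if $M=K\igen{w}$, then $M$ is the
fixed field of the reduced triple $(w,1,1)$, so $\Gamma$ is trivial by uniqueness. \qed

\medskip

Let us call an inversive extension of $K$ a \emph{unirational difference curve} if it has
transformal transcendence degree one and embeds over $K$ in some $K\igen{y}$. Propositions
\ref{existence} and \ref{uniqueness} give the following.

\begin{corollary}\label{curves}
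The unirational difference curves over $K$ are, up to isomorphism, exactly the fields
$(K\igen{z})^S$, where $z$ is a single difference indeterminate and $(z,\Gamma,S)$ is a reduced
triple. The finite group $\Gamma$ and the profinite group $S$ are invariants of the isomorphism
class.
\end{corollary}

\section{Examples}\label{s:ex}

In this section $n=1$. In the first two examples, $K$ is inversive and algebraically closed of
characteristic zero.

\begin{example}
Let $\Gamma$ be any nontrivial finite subgroup of $\PGL_2(K)$, and let $S\leq\Gamma^\Z$ consist
of the constant sequences. The triple $(y,\Gamma,S)$ is reduced, so $L^S$ is not simple. Thus the
cyclic, dihedral, tetrahedral, octahedral and icosahedral groups all occur, and non-isomorphic
groups give non-isomorphic difference fields. For the group generated by $y\mapsto-y$, we recover
$$
L^S=K\igen{y_0^2,\;y_0y_1}.
$$
\end{example}

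\begin{example}
Let $\Gamma$ be the Klein four-group generated by $\alpha:y\mapsto-y$ and $\beta:y\mapsto1/y$, and
let
$$
S=\left\{(\alpha^{e_i}\beta^{e_{i+1}})_{i\in\Z}:e\in(\Z/2\Z)^\Z\right\}.
$$
If $e_j\neq0$, then the coordinates $j-1$ and $j$ are both nontrivial, so $(y,\Gamma,S)$ is
reduced. The group $S$ is infinite. It follows that $L^S$ is a unirational difference curve which
does not have finite index in any simple extension of $K$. Indeed, applying Theorem~B inside such
an extension would produce a reduced triple with a finite group shift, contrary to \ref{curves}.
\end{example}

\subsection{Positive characteristic}

In characteristic $p$, a connected group can already obstruct simplicity.

\begin{proposition}\label{char-p}
Let $K$ be an infinite field of characteristic $p>0$, with $\sigma$ acting as the identity. There
is an inversive difference field $K\subsetneq M\subseteq L$ which is algebraically closed in $L$ and
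not simple.
\end{proposition}
\begin{proof}
Choose $\lambda\in K\setminus\F_p$ and put
$$
t=\frac{y_1-\lambda^py_0}{\lambda-\lambda^p},\qquad u=y_0-t^p-t,\qquad v=t_1-\lambda t,
\qquad M=K\igen{u,v}.
$$
The additive group of $K$ acts on the field $L$ by
$$
c:y_i\mapsto y_i+(\lambda^ic)^p+\lambda^ic.
$$
This sends $t_i$ to $t_i+\lambda^ic$, so it fixes $M$ pointwise, and $t$ is transcendental over $M$.
The relations $t_{i+1}=\lambda t_i+v_i$ and $y_i=u_i+t_i^p+t_i$ show that $L=M(t)$. Hence $M$ is
algebraically closed in $L$, and $\trdeg_ML=1$.

Suppose that $M=K\igen{w}$. By \ref{windows}(3), we may assume that $w$ has window $[0,1]$. We have
$K(y_0,y_1)=K(u,t)$, and the invariants of our action in this field form $K(u)$. Thus $w\in K(u)$ and
$M=K\igen{u}$. On the other hand, substitution gives
$$
v^p+v=\lambda^pu_0-u_1.
$$
The $u_i$ are algebraically independent by \ref{windows}(1), and the right hand side has a simple pole
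at $u_1=\infty$. Any pole of $v^p+v$ has order divisible by $p$, so $v\notin K\igen{u}$, a
contradiction.
\end{proof}

\begin{remark}
This field violates Theorem~B(1), since a relatively algebraically closed field satisfying its
conclusion is simple. The field $M\cap K\gen{y}$, whose inversive closure is $M$, violates Theorem~A.
\end{remark}

\section{Comparison to literature}\label{s:lit}

\subsection{Work of Ritt, Kolchin and Cohn}

Finding a generator among the coefficients of a minimal relation is the device of the classical
proofs of L\"uroth's theorem. It is used for differential fields in \cite{ritt} and \cite{kolchin},
and for Igusa's theorem in \cite{ollivier-sadik}. We borrow it in \ref{parameter}.

In the differential case the device completes the proof. A proper derivative of a differential
polynomial is linear in its highest variable, so prolongation creates no algebraic extensions. The
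transforms of a difference polynomial have no such property, and the device only yields a parameter.
Sections~\ref{s:noncomp} and~\ref{s:inter} deal with the algebraic extension that remains. For the
same reason, a criterion in terms of the dimension polynomial, such as that of \cite{li-wei}, cannot
detect simplicity for difference fields.

The failure of the literal analogue belongs to the classical theory \cite{cohn}, and we claim no
novelty for the example with $\Gamma=\{\pm1\}$.

\subsection{Work of Johnson and Aranda-Bricaire--Kotta--Moog}

The use of K\"ahler differentials as a module over a ring of operators goes back to Johnson
\cite{johnson}; see \cite{levin} for difference fields. In the theory of discrete-time control systems,
Aranda-Bricaire, Kotta and Moog \cite{akm} express linearisability through the integrability of
generating one-forms. Proposition~\ref{parameter} is an integrability statement of this kind, with the
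first integral found inside $M$ itself.

\subsection{Work of Toma\v{s}i\'c--Wibmer and Kitchens}

The Galois group of an algebraic extension of difference fields carries an endomorphism induced by
$\sigma$, as explained in \cite[Section~8.1]{levin} and \cite{tomasic-wibmer}. This is the structure
used in \ref{triples}. Kitchens \cite{kitchens} proved that every group shift over a finite group is of
finite type. Consequently, each of the groups $S$ in Theorem~B is defined by a condition on blocks of a
fixed length, and the fields that we classify are described by $z$ together with a finite amount of
group-theoretic data.

\end{document}
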